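\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title{On the sharp modulus of statistical stability of Lorenz-like maps in the $C^{0}$ topology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The extreme values of the Casimir function of the Lorenz '63 system are
described by a map of the interval with a cusp. Gianfelice, Maimone, Pelino and
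Vaienti showed that its invariant density is stable in $L^{1}$ under certain
$C^{0}$-small Markov perturbations. We prove that the optimal modulus is
$\sqrt{\eps\log(1/\eps)}$, and that it holds for all convex perturbations whose
slopes at the two endpoints are controlled. For convex Markov perturbations
without such a control we give a necessary and sufficient condition for
stability. More generally, for piecewise expanding maps of any regularity $r>1$,
with or without cusps, the modulus is $\eps^{1-1/r}\sqrt{\log(1/\eps)}$ for the
density and $\eps^{1-1/r}$ for averages. Both orders are attained at every map
to which the result applies.
\end{abstract}

\tableofcontents

\section{Introduction}

When E. Lorenz introduced his model of convection \cite{L}, he noticed that
consecutive maxima of the third coordinate are related, with good accuracy, by a
map of the interval whose graph has a cusp. The maxima of the Casimir function
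give a map of the same shape \cite{PM}. A change in the forcing moves the cusp.
Since the derivative is infinite there, the new map is close to the old one in
the $C^{0}$ topology but not in the $C^{1}$ one, and the general theory of
statistical stability \cite{AV} does not apply directly.

This problem was addressed by Gianfelice, Maimone, Pelino and Vaienti
\cite{GMPV} for a Markov cusp map $T$ with two convex branches. Their main result
(\cite{GMPV}, Section 3.2) is that the invariant densities of perturbed maps
converge in $L^{1}$ to that of $T$. The perturbed maps are assumed to be Markov
and convex and to converge uniformly. Moreover, their derivatives must converge
pointwise, with a uniform H\"older control, and satisfy an expansion condition;
the regularity hypotheses were later rectified in \cite{GV}. No rate is obtained,
and the authors point out that their method does not give the continuity of the
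density as a function of the map.

Qualitative stability has since been proved for geometric Lorenz attractors
\cite{AS}, \cite{BR}, for maps with both critical and singular points \cite{AGL},
and, in the $C^{0}$ topology, for expanding circle maps whose derivatives have
uniformly bounded variation \cite{Fl}. The quantitative results we know of use
stronger notions of closeness. Keller \cite{K82} obtained the modulus
$\delta\log(1/\delta)$ in a Skorokhod distance $\delta$, which controls
derivatives. Keller and Liverani \cite{KL} put this in an abstract form, and
Galatolo and Lucena \cite{GL} obtained the same modulus for two-dimensional
Lorenz-like maps. For smooth families with a fixed cusp point, Bahsoun and
Galatolo \cite{BG} proved linear response, and the range of cusp exponents was
enlarged in \cite{O}, \cite{ORR}.

Here we determine the exact modulus in the $C^{0}$ distance. Let $S,T$ be two maps
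of regularity $r>1$ in a neighborhood of a mixing piecewise expanding map with no
periodic singular point, and let their graphs be at distance $\eps$. We prove in
Theorem \ref{upper} that their invariant densities satisfy
\begin{equation}
\|\rho_{S}-\rho_{T}\|_{1}\leq C\eps^{1-1/r}\sqrt{\log(1/\eps)}\ ,\label{intro}
\end{equation}
and that the logarithm disappears for averages of observables of bounded
variation. The maps need not be Markov or continuous, their derivatives may blow
up with no prescribed law, and the densities may vanish. In Theorem \ref{lower}
we show that both bounds are attained, for every $r>1$, at every admissible
unperturbed map and for every small $\eps$.

Convexity alone amounts to $r=2$. In the setting of \cite{GMPV} we thus obtain the
continuity of $T\mapsto\rho_{T}$ with the optimal modulus
$\sqrt{\eps\log(1/\eps)}$, asking of the perturbed maps only convexity and lower
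bounds on the slopes at $0$ and $1$ (Proposition \ref{convex}). It is natural to
ask whether these two bounds can be dropped as well. They cannot. In Theorem
\ref{criterion} we identify the only obstruction, and obtain a necessary and
sufficient condition for stability under convex Markov perturbations. All the
results concern maps of the interval; we make no claim about rates for the flow.

Once a uniform spectral gap is available, the argument of \cite{K82}, \cite{KL}
combined with interpolation gives $\eps^{1-1/r}\log(1/\eps)$, for densities and
averages alike. The improvement comes from writing the sum of the first $N$
iterates of a function under the Perron-Frobenius operator as the image of a
Birkhoff sum, whose size is $\sqrt{N}$ rather than $N$. The link between these two
sums is familiar from Gordin's method \cite{Go}. A square root of a logarithm of
similar probabilistic origin was found by de Lima and Smania \cite{dLS} for
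averages along smooth transversal families of unimodal maps.

\section{Lorenz-like maps}

\subsection{The class of maps}

Fix an integer $k\geq2$ and real numbers $r>1$, $M\geq1$, $\lambda>1$, and set
\[
p:=\max\Big\{1,\frac{1}{r-1}\Big\}\ ,\qquad
\Var_{p}(f,I):=\sup_{x_{0}<\dots<x_{n}\in I}
\Big(\sum_{j}|f(x_{j+1})-f(x_{j})|^{p}\Big)^{1/p}.
\]
A map $T$ is given by points $0=c_{0}<\dots<c_{k}=1$ and by strictly monotone,
absolutely continuous branches $T_{i}:I_{i}=[c_{i-1},c_{i}]\to[0,1]$. An
\emph{orbit} with itinerary $\omega=(\omega_{0},\dots,\omega_{n-1})$ is a sequence
$x_{0},\dots,x_{n}$ with $x_{j}\in I_{\omega_{j}}$ and
$x_{j+1}=T_{\omega_{j}}x_{j}$; at $c_{1},\dots,c_{k-1}$ either branch may be used.
We denote by $\cL=\cL(r,M,\lambda)$ the class of maps satisfying H1 and H2 below.

\medskip\noindent\textbf{Assumptions on all the maps}
\begin{itemize}
\item[H1] $1/|DT_{i}|$ agrees almost everywhere with an upper semicontinuous
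function $\gamma_{i}:I_{i}\to[0,M]$ such that $\Var_{p}(\gamma_{i},I_{i})\leq M$.
If $r>2$, the $C^{r}$ norm of $T_{i}^{-1}$ on $T_{i}(I_{i})$ is moreover at most $M$.
\item[H2] Along every orbit, $\prod_{j<n}\gamma_{\omega_{j}}(x_{j})\leq M\lambda^{-n}$.
\end{itemize}

\noindent\textbf{Assumptions on the unperturbed map only}
\begin{itemize}
\item[H3] None of $c_{1},\dots,c_{k-1}$ lies on a periodic orbit.
\item[H4] For any two nondegenerate intervals $I,I'$ there is $n$ such that
$T^{n}I\cap T^{n}I'$ has positive Lebesgue measure.
\end{itemize}

If $1/|DT_{i}|$ is $\iota$-H\"older, $0<\iota\leq1$, then H1 holds with $r=1+\iota$.
If it is bounded and monotone, H1 holds with $r=2$. Some condition like H3 is
needed, as the W-shaped maps of \cite{K82} show; see however Remark \ref{cusprem}.

Let $d(S,T)$ be the maximum over $i$ of the Hausdorff distance, in the maximum
norm of $\mathbb{R}^{2}$, between the graphs of $S_{i}$ and $T_{i}$. Neighborhoods
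in $\cL$ refer to $d$. They are always so small that corresponding branches have
the same orientation, with domains and images of length bounded below.

We extend $T_{i}^{-1}$ by constants to a continuous monotone function
$g_{i}:[0,1]\to I_{i}$, and set
$\phi_{i}:=(\gamma_{i}\circ g_{i})\one_{T_{i}(I_{i})}$. For a word $\omega$ of length
$|\omega|=n$ let
\[
g_{\omega}:=g_{\omega_{0}}\circ\dots\circ g_{\omega_{n-1}}\ ,\qquad
\phi_{\omega}:=\prod_{j<n}\phi_{\omega_{j}}\circ g_{\omega_{j+1}\dots\omega_{n-1}}\ .
\]
Then $|Dg_{\omega}|=\phi_{\omega}$ almost everywhere. If $\phi_{\omega}(y)\neq0$, an
orbit with itinerary $\omega$ goes from $g_{\omega}y$ to $y$; hence
$\phi_{\omega}\leq M\lambda^{-n}$. The Perron-Frobenius operator $P=P_{T}$ satisfies
\[
P^{n}f=\sum_{|\omega|=n}\phi_{\omega}\cdot f\circ g_{\omega}\ .
\]
The graphs of the $M$-Lipschitz functions $g_{S,i}$ and $g_{T,i}$ are at Hausdorff
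distance at most $d(S,T)$, so that
\begin{equation}
\|g_{S,i}-g_{T,i}\|_{\infty}\leq(M+1)\,d(S,T)\ .\label{ginv}
\end{equation}

\subsection{Convex cusp maps\label{cuspdef}}

We call $S:[0,1]\to[0,1]$ \emph{convex unimodal} if it is continuous, strictly
increasing and convex on $[0,c_{S}]$, and strictly decreasing and convex on
$[c_{S},1]$, for some $c_{S}\in(0,1)$. It is \emph{Markov} if $S(0)=S(1)=0$ and
$S(c_{S})=1$. For two convex unimodal maps in $\cL$ we have
$T(c_{T})-T(c_{S})\leq2\|S-T\|_{\infty}$, hence
$|c_{S}-c_{T}|\leq2M\|S-T\|_{\infty}$ and
\begin{equation}
d(S,T)\leq2M\|S-T\|_{\infty}\ .\label{dC0}
\end{equation}

A \emph{cusp map} is a Markov convex unimodal map $T$, of class $C^{1}$ off
$c_{T}$, such that
\[
\alpha':=DT(0)>1\ ,\qquad\alpha:=|DT(1)|>0\ ,\qquad
\lim_{x\to c_{T}}|DT(x)|=\infty\ ,
\]
and $\inf|DT^{n}|>1$ for some $n$. Since $1/|DT|$ is continuous and piecewise
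monotone, a cusp map satisfies H1 and H2 with $r=2$. It satisfies H3 because
$c_{T}\mapsto1\mapsto0\mapsto0$, and H4 because every interval contains some
$g_{\omega}[0,1]$.

The maps of \cite{GMPV} are cusp maps in this sense. Only the last condition needs
a comment. There $\alpha<1$, and by Lemma 1 of \cite{GMPV} the first return map to
$(g_{1}c_{T},g_{2}c_{T})$ has slope at least some $\alpha''>1$. A piece of orbit of
length $n$ with no intermediate return uses the right branch at most twice, so its
slope is at least $\alpha^{2}(\alpha')^{n-2}$. Hence there is $\lambda>1$ such that
every return of duration $n$ has slope at least $\lambda^{n}$, and $\inf|DT^{n}|$
grows exponentially.

\section{The invariant density and its dependence on the map}

We first establish a uniform spectral gap and estimate the resolvent on rapidly
oscillating functions. We then derive the upper and lower bounds, and finally
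return to cusp maps.

\medskip\noindent\textbf{Notations:} $|E|$ is the Lebesgue measure of $E$.
Integrals with no measure indicated, and the norms $\|\cdot\|_{q}$, refer to
Lebesgue measure. We write $B(x,s):=(x-s,x+s)$ and
$\Sigma_{n}f:=\sum_{j<n}f\circ T^{j}$. The letters $C,c$ denote positive constants,
independent of $\eps$, whose values may change. $V$ is the Banach algebra of
functions on $[0,1]$ with norm $\|f\|:=\sup|f|+\Var_{p}f$, modulo equality almost
everywhere. By Helly's theorem its unit ball is compact in $L^{1}$. $V_{0}$ is the
subspace of functions with zero integral, and
\[
[w]:=\sup_{y}\Big|\int_{0}^{y}w\Big|\ .
\]

Composition with a monotone map does not increase $\|\cdot\|$. Thus $P_{T}$ and
$f\mapsto f\circ T$ are bounded on $V$, uniformly in $T\in\cL$. Since $\Var_{p}^{p}$
is superadditive on disjoint intervals, we also have
\begin{equation}
\int\Var_{p}(f,B(x,s))^{p}\,dx\leq2s\,(\Var_{p}f)^{p}\ .\label{osc}
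\end{equation}
From $\int_{0}^{y}Pf=\sum_{i}\pm\int_{g_{i}(0)}^{g_{i}(y)}f$ and (\ref{ginv}) we get
\begin{equation}
\|(P_{S}-P_{T})f\|\leq C\|f\|\ ,\qquad[(P_{S}-P_{T})f]\leq C\,d(S,T)\|f\|\ .\label{pert}
\end{equation}
The approximation by step functions in the next proof is the classical one behind
the interpolation properties of $p$-variation \cite{BP}.

\begin{lemma}\label{interp}
Let $w\in V_{0}$ with $\|w\|\leq1$ and $[w]\leq\eps$, and set $a:=\eps^{1/(p+1)}$. Then
\[
\|w\|_{2}\leq\|w\|_{p+1}\leq Ca\ ,\qquad\Big|\int Fw\Big|\leq Ca^{2}\|F\|\quad(F\in V)\ .
\]
\end{lemma}

\begin{proof}
We use right continuous versions. On a connected component $I$ of $\{w>0\}$ we have
$\int_{I}w^{p+1}\leq2\eps\sup_{I}w^{p}$. The components are separated by points where
$w\leq0$, so $\sum_{I}\sup_{I}w^{p}\leq1$. The same holds for $-w$, and the first
claim follows.

Let $\|F\|\leq1$. Set $x_{0}=0$ and $x_{j+1}=\inf\{x>x_{j}:|F(x)-F(x_{j})|>a\}$, as
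long as this set is nonempty. Then $|F(x_{j+1})-F(x_{j})|\geq a$, so the process
stops. The step function $F_{a}$ which takes the value $F(x_{j})$ from $x_{j}$ to the
next point satisfies $\|F-F_{a}\|_{\infty}\leq a$ and $\Var_{1}F_{a}\leq a^{1-p}$.
Integrating $F_{a}w$ by parts,
$|\int Fw|\leq a\|w\|_{1}+\eps a^{1-p}\leq Ca^{2}$.
\end{proof}

For $p=1$ the next statement follows the lines of \cite{K82}, \cite{KL}. For $p>1$
the spectral gap is usually proved on the larger spaces of \cite{K85}, as in
\cite{BR}. Lemma \ref{interp} requires it on $V$, so we give a proof.

\begin{proposition}\label{gap}
Let $T_{0}\in\cL$ satisfy H3 and H4. There are a neighborhood $\cU$ of $T_{0}$ in
$\cL$ and constants $C$ and $\theta<1$ such that every $T\in\cU$ has a unique
invariant probability density $\rho_{T}$, and
\begin{equation}
\|\rho_{T}\|\leq C\ ,\qquad\Big\|P_{T}^{n}f-\rho_{T}\int f\Big\|\leq C\theta^{n}\|f\|
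\quad(f\in V,\ n\geq0)\ .\label{eqgap}
\end{equation}
\end{proposition}

\begin{proof}
\emph{First part: local complexity.} We claim that for each $n$ there are $\ell>0$
and a neighborhood of $T_{0}$ in which, for all intervals $Q$ with $|Q|\leq\ell$,
\begin{equation}
\sum_{|\omega|=j,\ g_{\omega}y\in Q}\phi_{\omega}(y)\leq2^{k}M\lambda^{-j}
\qquad(j\leq n,\ y\in[0,1])\ .\label{local}
\end{equation}
The final points of the orbits starting in $Q$ with a given itinerary $\omega$,
$|\omega|\leq n$, form an interval $Q_{\omega}$. Its length tends to zero, uniformly
in $Q$, as $\ell\to0$ and $T\to T_{0}$. So $\omega$ has at most two continuations,
and it has two only if $Q_{\omega}$ contains one of $c_{1},\dots,c_{k-1}$. For small
$\ell$ and $T$ close to $T_{0}$ the same $c_{i}$ cannot occur twice along one word,
since in the limit we would get a periodic orbit of $T_{0}$ through $c_{i}$. Hence
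at most $2^{k-1}$ itineraries of length $j$ start in $Q$, which gives (\ref{local}).

\emph{Second part: the Lasota-Yorke inequality.} We work with everywhere defined
functions. Set $B_{j}:=\sup P^{j}1$ and $\kappa_{j}:=(B_{j}^{p-1}M\lambda^{-j})^{1/p}$.
If $y_{0}<y_{1}<\cdots$, the intervals $g_{\omega}[y_{l},y_{l+1}]$ with $|\omega|=j$
have disjoint interiors. So, by H\"older's inequality, for every $F$,
\begin{equation}
\sum_{l}\Big(\sum_{|\omega|=j}\phi_{\omega}(y_{l})
|F(g_{\omega}y_{l+1})-F(g_{\omega}y_{l})|\Big)^{p}\leq(\kappa_{j}\Var_{p}F)^{p}\ .\label{jensen}
\end{equation}
Consider the identity
\[
Pf(y')-Pf(y)=\sum_{i}\phi_{i}(y)\big(f(g_{i}y')-f(g_{i}y)\big)
+\sum_{i}\big(\phi_{i}(y')-\phi_{i}(y)\big)f(g_{i}y')\ .
\]
We apply it to $P^{n-1}f$, and then repeatedly to the differences in the first sum.
Using (\ref{jensen}) with $F=f$ and $F=\phi_{i}$ we obtain
\begin{equation}
\Var_{p}P^{n}f\leq\kappa_{n}\Var_{p}f+C\sum_{j<n}\kappa_{j}\sup|P^{n-1-j}f|\ .\label{LY1}
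\end{equation}
Next, take $1/\ell$ to be an integer and divide $[0,1]$ into intervals $Q$ of length
$\ell$. On each of them $|f|\leq\ell^{-1}\|f\|_{1}+\osc(f,Q)$. By H\"older's
inequality and (\ref{local}),
\begin{equation}
\sup|P^{j}f|\leq2^{k}\kappa_{j}\Var_{p}f+B_{j}\ell^{-1}\|f\|_{1}\qquad(j\leq n)\ .\label{LY2}
\end{equation}

Suppose that $B_{j}\leq C\beta^{j}$ for all $j$ in some neighborhood of $T_{0}$, with
$\beta\geq1$. This is true for $\beta=kM$. Then $\kappa_{j}\leq C\zeta^{j}$ with
$\zeta:=\beta\lambda^{-1/p}$. By (\ref{LY1}) and (\ref{LY2}), in a neighborhood
depending on $n$,
\[
\|P^{n}f\|\leq Cn\zeta^{n}\|f\|+C_{n}\|f\|_{1}\ ,
\]
where $C$ does not depend on $n$. Put $\beta':=\max\{1,\beta\lambda^{-1/(2p)}\}>\zeta$
and fix $n$ with $Cn\zeta^{n}\leq(\beta')^{n}/2$. Since $P$ contracts $L^{1}$,
iteration gives
\[
\|P^{j}f\|\leq C'(\beta')^{j}\big(2^{-j/n}\|f\|+\|f\|_{1}\big)\qquad(j\geq0)\ .
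\]
In particular $B_{j}\leq2C'(\beta')^{j}$, and we can repeat the argument with
$\beta'$ in place of $\beta$. After finitely many steps $\beta'=1$. So, in a
neighborhood of $T_{0}$ and for some $\theta_{1}<1$,
\begin{equation}
\|P^{j}f\|\leq C\theta_{1}^{j}\|f\|+C\|f\|_{1}\qquad(j\geq0)\ .\label{LY}
\end{equation}

\emph{Third part: mixing.} Write $P_{0}=P_{T_{0}}$. Let $f\in V_{0}$ and
$b:=\lim\|P_{0}^{n}f\|_{1}$. By (\ref{LY}) the sequence $P_{0}^{n}f$ has an $L^{1}$
limit point $F\in V_{0}$, and $\|P_{0}^{n}F\|_{1}=b$ for all $n$. If $b>0$, then $F$
is positive on an interval $I$ and negative on an interval $I'$. The functions
$P_{0}^{n}F^{+}$ and $P_{0}^{n}F^{-}$ are positive almost everywhere on $T_{0}^{n}I$
and $T_{0}^{n}I'$ respectively. By H4, $\|P_{0}^{n}F\|_{1}<b$ for some $n$, a
contradiction. So $b=0$, and by compactness $\|P_{0}^{n}f\|_{1}\to0$ uniformly on the
unit ball of $V_{0}$.

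By (\ref{pert}), Lemma \ref{interp}, (\ref{LY}) and a telescopic sum,
\[
\|P_{T}^{n}f-P_{0}^{n}f\|_{1}\leq Cn\,d(T,T_{0})^{1/(p+1)}\|f\|\ .
\]
Choosing first $n$ large and then $\cU$ small we get, for $f\in V_{0}$ and $T\in\cU$,
\[
\|P_{T}^{2n}f\|\leq C\theta_{1}^{n}\|f\|+C\|P_{T}^{n}f\|_{1}\leq\tfrac12\|f\|\ .
\]
Hence $\rho_{T}:=\lim_{j}P_{T}^{j}1$ exists and satisfies (\ref{eqgap}). It is the
only invariant probability density because $V$ is dense in $L^{1}$.
\end{proof}

\begin{remark}\label{cusprem}
Assumption H3 was used only for (\ref{local}). It is not needed at a point $c_{i}$
where both weights $\gamma_{i},\gamma_{i+1}$ of $T_{0}$ vanish, provided that we
restrict $\cL$ to maps whose weights have a common modulus of continuity. Indeed,
these weights are then as small as we wish near $c_{i}$ for $T$ close to $T_{0}$;
otherwise $T_{0}$ would be Lipschitz on one side of $c_{i}$. So the words along
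which $c_{i}$ occurs contribute as little as we wish to (\ref{local}). Proposition
\ref{gap} and Theorem \ref{upper} therefore hold near any expanding Lorenz map
satisfying H4, among maps in $\cL$ with $1/|DT_{i}|$ uniformly H\"older, whatever
the orbit of the singular point.
\end{remark}

\subsection{The resolvent on oscillating functions}

Let $T\in\cU$, $\rho=\rho_{T}$, $d\mu=\rho\,dx$, and let $G:=\sum_{n\geq0}P^{n}$ be the
inverse of $1-P$ on $V_{0}$. Since
$\|P^{n}v\|_{1}\leq\min\{\|v\|_{1},C\theta^{n}\|v\|\}$, we have the usual bound
\begin{equation}
\|Gv\|_{1}\leq Cs\log(1/s)\qquad\text{if }v\in V_{0},\ \|v\|\leq1,\
\|v\|_{1}\leq s\leq\tfrac12\ .\label{crude}
\end{equation}
It can be improved when the smallness comes from the primitive.

\begin{proposition}\label{res}
Let $w\in V_{0}$ with $\|w\|\leq b$ and $[w]\leq\eps\leq b/2$, and set
$a:=(\eps b^{p})^{1/(p+1)}$. Then, uniformly in $T\in\cU$,
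\[
\|Gw\|_{2}\leq Ca\sqrt{\log(b/\eps)}\ ,\qquad
\Big|\int\varphi\,Gw\Big|\leq Ca\|\varphi\|\quad(\varphi\in V)\ .
\]
\end{proposition}

\begin{proof}
By homogeneity we take $b=1$. We would like to use the Birkhoff sums of $w/\rho$,
but $\rho$ may vanish, as it does for cusp maps. The first part removes this
difficulty.

\emph{First part: division by the density.} Let $\chi:=\rho/\|\rho\|_{\infty}$ and
$Hf:=P^{m}((1-\chi)f)$, with $m$ to be chosen. By (\ref{eqgap}), $H$ is within
$C\theta^{m}$, in operator norm on $V$, of $H_{0}f:=\rho\int(1-\chi)f$. We have
$H_{0}^{j}=s^{j-1}H_{0}$ with
\[
s=1-\frac{\int\rho^{2}}{\|\rho\|_{\infty}}\leq1-\frac{1}{C}\ .
\]
Exponential decay of the powers of an operator persists under small perturbations.
So we can fix $m$ and $\vartheta<1$, independent of $T$, with
$\|H^{j}\|\leq C\vartheta^{2j}$. The operator $H$ is positive and contracts $L^{1}$,
and $(H^{j}f)^{2}\leq H^{j}1\cdot H^{j}(f^{2})$. With Lemma \ref{interp} this gives
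\begin{equation}
\|H^{j}w\|_{2}\leq C\vartheta^{j}\|w\|_{2}\leq C\vartheta^{j}a\ .\label{HL2}
\end{equation}
Set $y:=\sum_{j\geq0}H^{j}w$ and $z:=(1-\chi)y$. From $y=w+P^{m}z$ we get
$w=\chi y+(1-P^{m})z$. In particular $\int\chi y=0$, so that
\[
\chi y=\sum_{j\geq0}\rho f_{j}\ ,\qquad
f_{j}:=\frac{1}{\|\rho\|_{\infty}}\Big(H^{j}w-\int H^{j}w\,d\mu\Big)\ .
\]
Therefore
\begin{equation}
Gw=\sum_{i<m}\Big(P^{i}z-\rho\int z\Big)+\sum_{j\geq0}G(\rho f_{j})\ .\label{split}
\end{equation}
Since $P$ is bounded on $L^{2}$, the first sum has $L^{2}$ norm at most $Ca$ by
(\ref{HL2}).

\emph{Second part: variance of the Birkhoff sums.} Let
$\Gamma_{j}(n):=\int f_{j}\cdot f_{j}\circ T^{n}d\mu$. By (\ref{HL2}),
$|\Gamma_{j}(n)|\leq C\vartheta^{2j}a^{2}$. The adjoint
$H^{\ast}F=(1-\chi)\,F\circ T^{m}$ has norm at most some constant $D\geq1$ on $V$.
As $P^{n}(\rho f_{j})\in V_{0}$, Lemma \ref{interp} and (\ref{eqgap}) give
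\[
|\Gamma_{j}(n)|=\frac{1}{\|\rho\|_{\infty}}
\Big|\int w\cdot(H^{\ast})^{j}P^{n}(\rho f_{j})\Big|\leq Ca^{2}D^{j}\theta^{n}\ .
\]
We use the first bound for $n\leq C(j+1)$ and the second for larger $n$. With
$a_{j}:=a\vartheta^{j}\sqrt{j+1}$ we find $\sum_{n}|\Gamma_{j}(n)|\leq Ca_{j}^{2}$,
and hence
\begin{equation}
\|\Sigma_{N}f_{j}\|_{L^{2}(\mu)}\leq Ca_{j}\sqrt{N}\qquad(N\geq1)\ .\label{birk}
\end{equation}

\emph{Third part: conclusion.} Since $P^{i}(\rho\cdot f\circ T^{i})=\rho f$, we have
\[
\sum_{n<N}P^{n}(\rho f_{j})=P^{N-1}(\rho\,\Sigma_{N}f_{j})\ .
\]
Moreover $(P^{n}(\rho F))^{2}\leq\rho\,P^{n}(\rho F^{2})$ for every $F$. So the left
hand side has $L^{2}$ norm at most $Ca_{j}\sqrt{N}$. The terms with $n\geq N$
contribute at most $C\theta^{N}\vartheta^{2j}$ to $G(\rho f_{j})$. We take the least
$N$ with $\theta^{N}\leq a$ and sum over $j$ in (\ref{split}). This proves the first
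inequality.

For the second we may assume $\int\varphi\,d\mu=0$. Expanding the product,
\[
\lim_{N\to\infty}\frac1N\int\Sigma_{N}f_{j}\,\Sigma_{N}\varphi\,d\mu
=\int\varphi\,G(\rho f_{j})+\sum_{n\geq1}\int f_{j}P^{n}(\rho\varphi)\ .
\]
By (\ref{eqgap}), $\|\Sigma_{N}\varphi\|_{L^{2}(\mu)}\leq C\sqrt{N}\|\varphi\|$, so by
(\ref{birk}) the limit is at most $Ca_{j}\|\varphi\|$ in absolute value. The last sum
is bounded by $C\|f_{j}\|_{1}\|\varphi\|\leq Ca_{j}\|\varphi\|$. It remains to sum over $j$.
\end{proof}

\subsection{Statistical stability}

\begin{theorem}\label{upper}
Let $r>1$ and let $T_{0}\in\cL(r,M,\lambda)$ satisfy H3 and H4. There are a
neighborhood $\cU$ of $T_{0}$ in $\cL(r,M,\lambda)$ and a constant $C$ such that, for
all $S,T\in\cU$ with $d(S,T)\leq\eps\leq1/2$,
\begin{align*}
\|\rho_{S}-\rho_{T}\|_{1} & \leq C\eps^{1-1/r}\sqrt{\log(1/\eps)}\ ,\\
\Big|\int\varphi\,(\rho_{S}-\rho_{T})\Big| & \leq C\eps^{1-1/r}\|\varphi\|
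\qquad(\varphi\in V)\ .
\end{align*}
For $r\leq2$ the first bound also holds in $L^{2}$.
\end{theorem}

\begin{proof}
We may assume that $\eps$ is small. We have $\rho_{S}-\rho_{T}=Gw$ with
$w:=(P_{S}-P_{T})\rho_{S}$. By (\ref{pert}), $\|w\|\leq C$ and $[w]\leq C\eps$. If
$r\leq2$, then $1/(p+1)=1-1/r$ and Proposition \ref{res} gives all the claims.

Let $r>2$, so that $p=1$. On $Y_{i}$, the intersection of the images of $S_{i}$ and
$T_{i}$, we have $\phi_{S,i}-\phi_{T,i}=\Delta_{i}'$ with
$\Delta_{i}=\pm(g_{S,i}-g_{T,i})$. This function is $O(\eps)$ by (\ref{ginv}) and is
bounded in $C^{r}$. By the Landau-Kolmogorov interpolation inequality,
$|\Delta_{i}'|\leq C\eps^{1-1/r}$ and $|\Delta_{i}''|\leq C\eps^{1-2/r}$. Set
\[
\tilde{w}:=\sum_{i}\one_{Y_{i}}\,(\rho_{S}\circ g_{T,i})\,\Delta_{i}'\ ,\qquad
w_{1}:=\tilde{w}-\int\tilde{w}\ ,\qquad w_{2}:=w-w_{1}\ .
\]
Integration by parts gives $[\tilde{w}]\leq C\eps$. Thus $[w_{1}]\leq C\eps$ and
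$\|w_{1}\|\leq C\eps^{1-2/r}$, and Proposition \ref{res} applies to $w_{1}$ with
$a=C\eps^{1-1/r}$. On the other hand,
\[
w-\tilde{w}=\sum_{i}(\rho_{S}\circ g_{S,i}-\rho_{S}\circ g_{T,i})\phi_{S,i}
+\sum_{i}\one_{Y_{i}^{c}}(\rho_{S}\circ g_{T,i})(\phi_{S,i}-\phi_{T,i})\ .
\]
The first sum is $O(\eps)$ in $L^{1}$, by the change of variables $x=g_{S,i}(y)$,
(\ref{ginv}) and (\ref{osc}). The second is bounded and supported on a set of measure
$O(\eps)$. Hence $\|w_{2}\|_{1}\leq C\eps$, and $\|Gw_{2}\|_{1}\leq C\eps\log(1/\eps)$ by
(\ref{crude}). This is $o(\eps^{1-1/r})$.
\end{proof}

For later use we record that in both cases $\rho_{S}-\rho_{T}=u_{1}+u_{2}$, with
\begin{equation}
\|u_{1}\|_{2}\leq C\eps^{1-1/r}\sqrt{\log(1/\eps)}\ ,\qquad
\|u_{2}\|_{1}\leq C\eps\log(1/\eps)\ .\label{u12}
\end{equation}

\subsection{Optimality of the modulus}

In this subsection $T\in\cL$ is a fixed map satisfying H3 and H4, and $J_{0}$ is an
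open interval with $\mu(J_{0})>0$. We write $\gamma$ for the function equal to
$\gamma_{i}$ in the interior of $I_{i}$. The functions $\rho$ and $\gamma$ are
continuous off a countable set, and $\gamma>0$ almost everywhere. So we can fix a
compact interval $J\subset J_{0}$, interior to some $I_{i}$, on which $\rho\geq c$ and
$\gamma\geq c$. The perturbation will be a sum of about $1/\delta$ bumps of width
$\delta=\eps^{1/r}$ in $J$, all moving the average of one observable in the same
direction.

\begin{lemma}\label{test}
There is a Lipschitz function $\psi$ with $\int\psi\,d\mu=0$ such that the functional
\[
\Lambda(v):=\int\psi\,Gv=\sum_{n\geq0}\int(\psi\circ T^{n})\,v\qquad(v\in V_{0})
\]
has the following property. For every nondegenerate interval $Y\subset[0,1]$ and every
$K$ there is $v\in V_{0}$, supported in $Y$, with $\|v\|_{1}=1$ and $\Lambda(v)\geq K$.
\end{lemma}

\begin{proof}
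Let $\psi_{0}\geq0$ be a tent function of height $1$ over a subinterval of $J$ of length
$s$. Let $\psi:=\psi_{0}-\int\psi_{0}d\mu$ and
$\Gamma(n):=\int\psi\cdot\psi\circ T^{n}d\mu$. Then $\Gamma(0)\geq cs-Cs^{2}$ and
$\Gamma(n)\geq-Cs^{2}$, while
$|\Gamma(n)|=|\int\psi_{0}P^{n}(\rho\psi)|\leq Cs\theta^{n}$. So we can fix $s$ small
enough that
\[
\sigma^{2}:=\Gamma(0)+2\sum_{n\geq1}\Gamma(n)\geq cs-Cs^{2}\log(1/s)>0\ .
\]
Let $F:=\one_{Y}/|Y|$. By (\ref{eqgap}), $\int F\,\psi\circ T^{j}=O(\theta^{j})$ and, for
$i\leq j$,
\[
\int F\,(\psi\circ T^{i})(\psi\circ T^{j})=\int\psi P^{j-i}(\psi P^{i}F)
=\Gamma(j-i)+O(\theta^{j})\ .
\]
Hence $v_{n}:=F\cdot(\Sigma_{n}\psi-\int F\,\Sigma_{n}\psi)$ satisfies
$\Lambda(v_{n})=n\sigma^{2}+O(1)$, whereas
$\|v_{n}\|_{1}\leq2(\int F(\Sigma_{n}\psi)^{2})^{1/2}=O(\sqrt{n})$. Take
$v=v_{n}/\|v_{n}\|_{1}$ with $n$ large.
\end{proof}

The next lemma replaces the Markov property. The control of distortion along typical
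backward orbits is a standard idea (see \cite{Le}); we need it at a prescribed scale.

\begin{lemma}\label{good}
There are $t>0$ and $C$ such that, for every small $\delta$, the interval $J$ contains
at least $1/(C\delta)$ disjoint intervals $Z=g_{\omega}(Y)$, where $Y\subset(0,1)$ is an
open interval of length $2t$ and
\begin{equation}
\delta/C\leq\phi_{\omega}\leq C\delta\ \text{ on }Y\ ,\qquad
\Var_{p}(\log\phi_{\omega},Y)\leq1\ .\label{dist}
\end{equation}
Both $\omega$ and $Y$ depend on $Z$.
\end{lemma}

\begin{proof}
Let $D_{n}:=\prod_{j<n}\gamma\circ T^{j}$, which is defined and positive almost
everywhere. We claim that for all $s>0$, $m\geq0$ and measurable $\Phi\geq0$,
\begin{equation}
\sum_{n\geq m}\int_{\{s/e<D_{n}\leq s\}}\Phi\circ T^{n-m}\,d\mu\leq C\int\Phi\,d\mu\ .\label{renew}
\end{equation}
By invariance, the sum of the terms with $n\leq N$ equals
\[
\int\#\{n\in[m,N]:s/e<D_{n}(T^{N-n}x)\leq s\}\ \Phi(T^{N-m}x)\,d\mu(x)\ .
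\]
For $n'>n$ the ratio $D_{n'}(T^{N-n'}x)/D_{n}(T^{N-n}x)$ is at most $M\lambda^{n-n'}$.
So the cardinality is bounded, and (\ref{renew}) follows.

Let $\tau(x)$ be the first $n$ with $D_{n}(x)\leq\delta$, and let $J'$ be the middle third
of $J$. Suppose that $D_{\tau}(x)\leq\delta e^{-l}$. Then, with $n=\tau-1$, there is
$j\geq0$ such that $\delta e^{j}<D_{n}(x)\leq\delta e^{j+1}$ and
$\gamma(T^{n}x)<e^{-l-j}$. Since $\int1/\gamma\leq k$, we have $|\{\gamma<s\}|\leq ks$.
By (\ref{renew}) with $m=0$, these points $x$ form a set of $\mu$-measure at most
$Ce^{-l}$. We fix an integer $l$ making this less than $\mu(J')/4$.

Put $\xi(x,s):=\min\{1,\Var_{p}(\log\gamma,B(x,s))\}$, with the convention $\xi=1$ if
$B(x,s)$ contains one of $c_{0},\dots,c_{k}$. Let $s\leq1$, $s':=s^{1/(2p)}$ and
$\nu(x):=\Var_{p}(\gamma,B(x,s))$. By (\ref{osc}), $\int\nu\leq C(s')^{2}$. Off a set of
measure $Cs'$ the ball avoids the $c_{i}$, $\gamma(x)\geq2s'$ and $\nu(x)\leq s'$. For
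such $x$ we have $\xi(x,s)\leq\nu(x)/s'$. Hence $\int\xi(x,s)\,d\mu\leq Cs^{1/(2p)}$, and
by (\ref{renew})
\[
\int_{\{D_{\tau}>\delta e^{-l}\}}\ \sum_{m=0}^{\tau(x)}
\xi(T^{\tau(x)-m}x,M\lambda^{-m}t)\,d\mu(x)\leq Cl\,t^{1/(2p)}\ .
\]
We fix $t\leq1/M$ making this less than $\mu(J')/4$.

There is then a set $E\subset J'$ with $\mu(E)\geq\mu(J')/2$ on which
$\delta e^{-l}<D_{\tau}\leq\delta$ and the sum over $m$ is less than $1$. Let $x\in E$,
let $\omega$ be its itinerary up to time $\tau$, and let $Y:=B(T^{\tau}x,t)$. After $m$
inverse branches along $\omega$, the image of $Y$ lies in
$B(T^{\tau-m}x,M\lambda^{-m}t)$, which avoids the $c_{i}$. So these branches are true
inverses, and $\Var_{p}(\log\phi_{\omega},Y)<1$. As
$\phi_{\omega}(T^{\tau}x)=D_{\tau}(x)$, we get (\ref{dist}). The intervals
$g_{\omega}(Y)$ so obtained cover $E$, have lengths comparable to $\delta$, and lie in
$J$ for small $\delta$. A maximal disjoint subfamily has at least $1/(C\delta)$ elements.
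\end{proof}

\begin{theorem}\label{lower}
Let $r>1$, let $T\in\cL(r,M,\lambda)$ satisfy H3 and H4, and let $J_{0}$ be an open
interval with $\mu(J_{0})>0$. Let $\eta>0$ and $1<\lambda'<\lambda$. There are
$M'\geq M$, $c>0$ and a Lipschitz function $\psi$ with the following property. For every
small $\eps$ there is a $C^{\infty}$ diffeomorphism $h$ of $[0,1]$, equal to the identity
off a fixed compact subinterval of $J_{0}$ and with $\|h-\mathrm{id}\|_{C^{r}}\leq\eta$,
such that $S:=T\circ h^{-1}$ belongs to $\cL(r,M',\lambda')$,
$d(S,T)\leq\|S-T\|_{\infty}\leq\eps$, and
\[
\int\psi\,(\rho_{S}-\rho_{T})\geq c\,\eps^{1-1/r}\ ,\qquad
\|\rho_{S}-\rho_{T}\|_{1}\geq c\,\eps^{1-1/r}\sqrt{\log(1/\eps)}\ .
\]
\end{theorem}

\begin{proof}
Set $\delta:=\eps^{1/r}$ and $A:=\eps/\delta=\eps^{1-1/r}$. Take $\psi$ from Lemma
\ref{test} and the intervals $Z$ from Lemma \ref{good}.

\emph{First part: the bumps.} Let $K_{0}:=M\Lip(\psi)/(\lambda-1)$. On each interval of a
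fixed grid of mesh at most $t/4$ choose $v$ as in Lemma \ref{test}, with
$\Lambda(v)\geq K_{0}+2$. These are finitely many functions, independent of $\eps$. Given
$Z=g_{\omega}(Y)$ with $|\omega|=n$, pick one of them supported in the middle half of $Y$.
Let $b_{Z}^{0}$ be $(v/\phi_{\omega})\circ T^{n}$ on $Z$ and zero elsewhere. Then
$P^{n}b_{Z}^{0}=v$, $\int b_{Z}^{0}=0$ and $\|b_{Z}^{0}\|_{1}=1$. By (\ref{dist}),
$\|b_{Z}^{0}\|\leq C/\delta$, and the support is at distance at least $c\delta$ from the
ends of $Z$.

Let $b_{Z}$ be the convolution of $b_{Z}^{0}$ with a standard smooth mollifier of radius
$s\delta$, where $s$ is small. It is supported in $Z$ and has zero integral, and
$\|b_{Z}\|_{1}\leq1$, $\|b_{Z}\|\leq C/\delta$. By (\ref{osc}) and H\"older's inequality,
\[
\|b_{Z}-b_{Z}^{0}\|_{1}\leq C|Z|^{1-1/p}(s\delta)^{1/p}\delta^{-1}\leq Cs^{1/p}\ .
\]
The function $P^{n}b_{Z}-v=\one_{Y}\phi_{\omega}\cdot(b_{Z}-b_{Z}^{0})\circ g_{\omega}$ has
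the same $L^{1}$ norm, and is bounded in $V$ by (\ref{dist}). By (\ref{crude}) we can fix
$s$, independent of $Z$ and $\eps$, so that $\Lambda(P^{n}b_{Z})\geq K_{0}+1$. For $j<n$,
\[
\Big|\int(\psi\circ T^{j})\,b_{Z}\Big|\leq\Lip(\psi)|T^{j}Z|\leq\Lip(\psi)M\lambda^{j-n}\ ,
\]
and these terms add up to at most $K_{0}$. Therefore
\begin{equation}
\Lambda(b_{Z})\geq1\ .\label{bump}
\end{equation}

\emph{Second part: the map.} For a small constant $\eta_{0}>0$ set
\[
X(x):=\eta_{0}\,\eps\sum_{Z}\int_{0}^{x}b_{Z}\ ,\qquad h:=\mathrm{id}+X\ .
\]
Then $X$ vanishes off $J$, and $|X^{(j)}|\leq C_{j}\eta_{0}\eps\delta^{-j}$ for all
$j\geq0$. Hence $\|X\|_{C^{r}}\leq C\eta_{0}$ and $|X'|\leq CA$. Since $T$ is Lipschitz on
$J$, we can fix $\eta_{0}$ so that $\|X\|_{C^{r}}\leq\eta$ and $\|S-T\|_{\infty}\leq\eps$.

The weights of $S$ are $(\gamma_{i}h')\circ h^{-1}$ and its inverse branches are
$h\circ g_{i}$, so H1 holds with a uniform constant. Fix $n_{0}$ with
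$M\lambda^{-n_{0}}<(\lambda')^{-n_{0}}$. As $\eps\to0$, limits of orbits of $S$ of length
$n_{0}$ are orbits of $T$. By upper semicontinuity, for small $\eps$ the product of the
weights along each of them is at most $(\lambda')^{-n_{0}}$. Thus
$S\in\cL(r,M',\lambda')$ for a fixed $M'$. We use Proposition \ref{gap} and Theorem
\ref{upper} in this class, with $T_{0}=T$.

\emph{Third part: averages.} We have $P_{S}f=P((f\circ h)h')$. Hence
\[
u:=\rho_{S}-\rho=\sum_{n\geq1}P^{n}q\ ,\qquad q:=(\rho_{S}\circ h)h'-\rho_{S}\ ,
\]
where $q\in V_{0}$, $\|q\|\leq C$ and $[q]\leq C\eps$. Let $\rho_{Z}:=\inf_{Z}\rho\geq c$ and
$w:=\eta_{0}\eps\sum_{Z}\rho_{Z}b_{Z}$. By (\ref{bump}), $\Lambda(w)\geq cA$. Since
$|w|\leq CA$, $|w'|\leq CA/\delta$ and $A\leq\delta^{1/p}$, the function $w$ is uniformly
$1/p$-H\"older, so $\|w\|\leq C$. Moreover
\[
q-w=(\rho_{S}\circ h-\rho_{S})h'+(\rho_{S}-\rho)X'+\sum_{Z}\one_{Z}(\rho-\rho_{Z})X'\ .
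\]
By (\ref{osc}), Theorem \ref{upper} and the inequality $1/p>1-1/r$,
\[
\|q-w\|_{1}\leq C\big(\eps^{1/p}+A^{2}\sqrt{\log(1/\eps)}+A\delta^{1/p}\big)
\leq CA\eps^{c}\ .
\]
By (\ref{crude}), $\Lambda(q-w)=o(A)$, so $\Lambda(q)\geq cA$. Now
\[
\int(\psi\circ T^{j})\,u=\Lambda(q)-\sum_{n\leq j}\int(\psi\circ T^{n})\,q\ ,
\]
and $|\int(\psi\circ T^{n})q|\leq[q]\Var_{1}(\psi\circ T^{n})\leq C\eps k^{n}$. Let
$N:=\lfloor\log(1/\eps)/(2r\log k)\rfloor$, so that $\eps k^{N}=o(A)$. We obtain
\begin{equation}
\int(\psi\circ T^{j})\,u\geq cA\qquad(0\leq j<N)\ .\label{many}
\end{equation}
The case $j=0$ is the first claim.

\emph{Fourth part: densities.} By (\ref{eqgap}) and $\int\psi\rho=0$,
\[
\Big|\int\psi P^{n_{4}}\big(\psi P^{n_{3}}(\psi P^{n_{2}}(\psi P^{n_{1}}1))\big)\Big|
\leq C\theta^{n_{4}}(\theta^{n_{1}}+\theta^{n_{2}})\ .
\]
Summing over $n_{1},\dots,n_{4}<N$ gives $\|\Sigma_{N}\psi\|_{4}\leq C\sqrt{N}$. Write
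$u=u_{1}+u_{2}$ as in (\ref{u12}), and note that $\|u_{2}\|_{1}=o(A)$. By (\ref{many}) and
H\"older's inequality,
\[
cAN\leq\int u_{1}\Sigma_{N}\psi\leq\|u_{1}\|_{1}^{1/2}\|u_{1}\|_{2}^{1/2}\|\Sigma_{N}\psi\|_{4}
\leq C\|u_{1}\|_{1}^{1/2}\big(A\sqrt{N}\big)^{1/2}\sqrt{N}\ .
\]
Hence $\|u_{1}\|_{1}\geq cA\sqrt{N}$, and the same holds for $u$.
\end{proof}

\subsection{Convex perturbations of a cusp map}

From now on $T$ is a cusp map in the sense of Section \ref{cuspdef}, $r=2$ and $p=1$.

\begin{proposition}\label{convex}
Fix $\lambda_{0}>1$ and $\alpha_{0}>0$. There are $M,\lambda$ such that every convex
unimodal map $S$ which is uniformly close enough to $T$ and satisfies
\begin{equation}
DS(0^{+})\geq\lambda_{0}\ ,\qquad|DS(1^{-})|\geq\alpha_{0}\label{ends}
\end{equation}
belongs to $\cL(2,M,\lambda)$ and satisfies (\ref{eqgap}) with uniform constants. For any
two such maps $S,S'$ with $\|S-S'\|_{\infty}\leq\eps\leq1/2$,
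\[
\|\rho_{S}-\rho_{S'}\|_{1}\leq\|\rho_{S}-\rho_{S'}\|_{2}\leq C\sqrt{\eps\log(1/\eps)}\ ,
\qquad[\rho_{S}-\rho_{S'}]\leq C\sqrt{\eps}\ .
\]
\end{proposition}

\begin{proof}
On each branch of $S$ take as weight the reciprocal of the smaller one-sided slope, in
absolute value. The weights are monotone and, by (\ref{ends}), uniformly bounded. This
gives H1.

Let $\gamma^{\ast}:=1/|DT|$ on $(0,1)$, with $\gamma^{\ast}(c_{T})=0$, and put
$\gamma^{\ast}(0):=1/\lambda_{0}$ and $\gamma^{\ast}(1):=1/\alpha_{0}$. As $S\to T$ uniformly
and $x'\to x$, the upper limit of the weights of $S$ at $x'$ is at most $\gamma^{\ast}(x)$.
For $x\notin\{0,c_{T},1\}$ this is the convergence of the slopes of convex functions. For
$x=c_{T}$ it follows from that case and the monotonicity of the slopes. For $x=0,1$ it
follows from (\ref{ends}).

Consider the product of $\gamma^{\ast}$ over $n$ consecutive points of an orbit of $T$. It
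vanishes if one of them is $c_{T}$. Otherwise, either they all lie in $(0,1)$ and the
product is $1/|DT^{n}|$, or the first is $0$ or $1$ and the product is at most
$C\lambda_{0}^{-n}$. So for some $n$ all these products are less than $1/2$. By
compactness the same holds for the weights of every $S$ close to $T$, which gives H2.
Now apply (\ref{dC0}), Proposition \ref{gap} and Theorem \ref{upper}, with
$\varphi=\one_{[0,y]}$ for the last bound.
\end{proof}

The perturbations of \cite{GMPV} are convex, and their derivatives at $0$ and $1$ converge
to those of $T$. So Proposition \ref{convex} contains the stability result of that paper.

We now drop (\ref{ends}). Let $S$ be a Markov convex unimodal map with inverse branches
$g_{1},g_{2}$, and let $\eps:=\|S-T\|_{\infty}>0$. We assume that $S(x)>x$ on $(0,c_{S}]$;
otherwise $S$ maps a small interval $[0,x]$ into itself, and the orbits entering it are
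trapped. The fixed point $0$ may be neutral, and $DS(1^{-})$ may vanish. Set
\[
a:=\frac{\alpha'+1}{\alpha'-1}\,\eps\ ,\qquad
\Theta(S):=\sum_{n\geq0}\big|\{x:S(x)\geq g_{2}g_{1}^{n}(a)\}\big|\ .
\]
Thus $\Theta(S)$ is the integral, over the points near the cusp that fall into $[0,a]$
after two steps, of the time they need to leave $[0,a]$.

\begin{theorem}\label{criterion}
There is $C$, depending only on $T$, such that the following holds for every $S$ as above
with $\eps$ small enough. The map $S$ has an invariant probability density $\rho_{S}$ if
and only if $\Theta(S)<\infty$. In this case $\rho_{S}$ is unique, and
\[
\Big|\,\|\rho_{S}-\rho_{T}\|_{1}-\frac{2z}{1+z}\,\Big|\leq C\sqrt{\eps\log(1/\eps)}
\]
for some $z$ with $\Theta(S)/C\leq z\leq C\,\Theta(S)$. In particular, for a sequence of
such maps $S_{j}\to T$, the densities eventually exist and converge to $\rho_{T}$ in $L^{1}$
if and only if $\Theta(S_{j})\to0$.
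\end{theorem}

\begin{proof}
Here $o(1)$ denotes quantities tending to zero with $\eps$, uniformly in $S$.

\emph{First part: straightening the ends.} Let $\lambda_{0}:=(1+\alpha')/2$ and
$R:=[g_{2}a,1]$. By convexity $S(x)\geq\alpha'x-\eps$ near $0$, and by the choice of $a$
this gives $S(a/\lambda_{0})\geq a$. Hence $g_{1}a\leq a/\lambda_{0}$ and
$S(a)\geq\lambda_{0}a$. Similarly $\alpha|R|\leq T(g_{2}a)\leq a+\eps\leq2a$. Let $\tilde{S}$
be obtained from $S$ by replacing its graph over $[0,a]$ and over $R$ by the chords. It is
a Markov convex unimodal map with $\|\tilde{S}-T\|_{\infty}\leq C\eps$, and it satisfies
(\ref{ends}) with $\alpha_{0}=\alpha/2$. By Proposition \ref{convex}, its operator
$\tilde{P}$ and its density $\tilde{\rho}$ satisfy (\ref{eqgap}) and
\begin{equation}
\|\tilde{\rho}-\rho_{T}\|_{1}\leq C\sqrt{\eps\log(1/\eps)}\ .\label{tilde}
\end{equation}

We also need that $\tilde{\rho}\geq c$ on any given compact subset of $(0,1)$. Since
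$\int\tilde{\rho}=1$ and $\|\tilde{\rho}\|\leq C$, we have $\tilde{\rho}\geq1/2$ on an interval
of length bounded below. This interval contains $\tilde{g}_{\omega}[0,1]$ for a word
$\omega$ of a fixed length, so $\tilde{\rho}\geq\tilde{\phi}_{\omega}/2$. The successive
backward images of the compact set along $\omega$ are close to those for $T$, so they stay
away from $c_{T}$. There the slopes of $\tilde{S}$ are bounded, and the claim follows.

\emph{Second part: skipping the time spent near $0$.} Define $\hat{S}:=\tilde{S}$ off $R$.
For $x\in R$, $x\neq1$, let $\hat{S}(x)$ be the first of the points $S(x),S^{2}(x),\dots$
which lies outside $[0,a]$. With $G_{n}:=g_{2}g_{1}^{n}$, the operator of $\hat{S}$ is
$\hat{P}=\tilde{P}+\Delta$, where
\[
\Delta f=\one_{(a,S(a)]}\sum_{n\geq1}|DG_{n}|\,f\circ G_{n}-\tilde{P}(\one_{R}f)\ .
\]
By convexity each $|DG_{n}|$ is nonincreasing. The intervals $G_{n}[g_{1}a,a]$ lie in $R$
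and have disjoint interiors. Hence
\[
\sum_{n\geq1}\ \sup_{(a,S(a)]}|DG_{n}|\leq\frac{|R|}{a-g_{1}a}\leq C\ .
\]
It follows that $\Delta$ maps $V$ into $V_{0}$, with $\|\Delta f\|\leq C\|\one_{R}f\|$.

The function $\Delta f$ vanishes on $R$, so $\one_{R}\hat{P}=\one_{R}\tilde{P}$. The weights
$\tilde{\phi}_{1},\tilde{\phi}_{2}$ are monotone, and they are $o(1)$ on $R$ because the
preimage of $R$ shrinks to $c_{T}$. Thus $\|\Delta\hat{P}\|=o(1)$. In the identity
\[
\hat{P}^{n}=\tilde{P}^{n}+\tilde{P}^{n-1}\Delta
+\sum_{j=1}^{n-1}\tilde{P}^{n-1-j}\Delta\hat{P}^{j}
\]
the first two terms have norm at most $C\theta^{n}$ on $V_{0}$, and the sum is $o(1)$ for
fixed $n$. So, for a fixed $n$ and small $\eps$, $\hat{P}^{n}$ has norm at most $1/2$ on
$V_{0}$. As in Proposition \ref{gap}, $\hat{S}$ has a unique invariant probability density
$\hat{\rho}$, and $\|\hat{\rho}\|\leq C$. Furthermore
\[
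\hat{\rho}-\tilde{\rho}=\sum_{n\geq0}\tilde{P}^{n}\Delta\hat{\rho}\ ,\qquad
\|\Delta\hat{\rho}\|=\|\Delta\hat{P}\hat{\rho}\|=o(1)\ ,\qquad
\|\Delta\hat{\rho}\|_{1}\leq2\int_{R}\hat{\rho}\leq C\eps\ .
\]
Therefore $\|\hat{\rho}-\tilde{\rho}\|_{\infty}=o(1)$, so that $c\leq\hat{\rho}\leq C$ on a fixed
neighborhood of $c_{T}$. By (\ref{crude}) we also have
\begin{equation}
\|\hat{\rho}-\tilde{\rho}\|_{1}\leq C\eps\log(1/\eps)\ .\label{hat}
\end{equation}

\emph{Third part: restoring that time.} Under $\hat{S}$ almost every point leaves $[0,a]$
and never comes back, so $\hat{\rho}=0$ on $[0,a]$. On $(a,1]$ the map $\hat{S}$ is the first
return map of $S$, and almost every $S$-orbit visits $(a,1]$. The return time is $1$ off
$R$, and $1+\#\{n\geq0:x\geq G_{n}(a)\}$ at $x\in R$. Its integral with respect to
$\hat{\rho}\,dx$ is $1+z$, where, by invariance,
\[
z=\sum_{n\geq0}\int_{G_{n}(a)}^{1}\hat{\rho}=\sum_{n\geq0}\int_{\{S\geq G_{n}(a)\}}\hat{\rho}\ .
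\]
The last sets are close to $c_{T}$, so $\Theta(S)/C\leq z\leq C\,\Theta(S)$.

By the standard correspondence between invariant measures of a map and of its first return
map, $S$ has an invariant probability density exactly when $z<\infty$. This density is then
unique and equal to $(\hat{\rho}+f)/(1+z)$, where $f\geq0$ is supported in $[0,a]$ and
$\int f=z$. Hence $\|\rho_{S}-\hat{\rho}\|_{1}=2z/(1+z)$, and we conclude by (\ref{tilde})
and (\ref{hat}).
\end{proof}

We close with two examples.

\begin{example}
Suppose that $T$ is $C^{2}$, with $D^{2}T\geq c>0$, on some open interval $J_{0}$. There is
such an interval whenever $T$ is $C^{2}$ on the open branches. The argument in the first
part of the last proof shows that $\rho_{T}>0$ on $(0,1)$, so Theorem \ref{lower} applies
with $r=2$. For small $\eta$ the function $DT/h'$ is increasing on $J$, so
$S=T\circ h^{-1}$ is Markov and convex. It coincides with $T$ near $0$, $c_{T}$ and $1$.
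Moreover $S-T$ is bounded in $C^{2}$, and so tends to zero in $C^{1+\iota}$ for every
$\iota<1$. Nevertheless
\[
\|S-T\|_{\infty}\leq\eps\ ,\qquad\|\rho_{S}-\rho_{T}\|_{1}\geq c\sqrt{\eps\log(1/\eps)}\ .
\]
The modulus in Proposition \ref{convex} is thus optimal even for perturbations of the kind
considered in \cite{GMPV}.
\end{example}

\begin{example}
For small $s,t>0$ let $S=T$ on $[c_{T},1]$, and
\[
S(x):=\max\Big\{(1+t)x,\ \frac{T(x)-s}{1-s}\Big\}\qquad(0\leq x\leq c_{T})\ .
\]
This is a Markov convex unimodal map with $\|S-T\|_{\infty}\leq s$. Since
$g_{1}^{n}(a)\leq a(1+t)^{-n}$, we have $\Theta(S)\leq Cs/t$. So $\rho_{S}\to\rho_{T}$ when
$s/t\to0$, even if $DS(0)\to1$. On the other hand, fix $s$ and let $t\to0$. The backward
orbit of $a$ then spends an arbitrarily long time in a fixed compact subset of $(0,1)$, so
$\Theta(S)\to\infty$. Hence $\|\rho_{S}-\rho_{T}\|_{1}$ can be as close as we wish to its
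largest possible value $2$, with $s$ as small as we wish. Convexity, the Markov property
and uniform convergence do not by themselves imply statistical stability.
\end{example}

\begin{thebibliography}{GMPV}

\bibitem[AGL]{AGL} J. F. Alves, D. Gama, S. Luzzatto, \emph{Statistical stability of
interval maps with critical points and singularities}, arXiv:2302.09890.

\bibitem[AS]{AS} J. F. Alves, M. Soufi, \emph{Statistical stability of geometric Lorenz
attractors}, Fund. Math. 224 (2014), 219--231.

\bibitem[AV]{AV} J. F. Alves, M. Viana, \emph{Statistical stability for robust classes of
maps with non-uniform expansion}, Ergodic Theory Dynam. Systems 22 (2002), 1--32.

\bibitem[BG]{BG} W. Bahsoun, S. Galatolo, \emph{Linear response due to singularities},
Nonlinearity 37 (2024), 075010.

\bibitem[BP]{BP} J. Bergh, J. Peetre, \emph{On the spaces $V_{p}$ $(0<p\leq\infty)$},
Boll. Un. Mat. Ital. 10 (1974), 632--648.

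\bibitem[BR]{BR} W. Bahsoun, M. Ruziboev, \emph{On the statistical stability of Lorenz
attractors with a $C^{1+\alpha}$ stable foliation}, Ergodic Theory Dynam. Systems 39
(2019), 3169--3184.

\bibitem[dLS]{dLS} A. de Lima, D. Smania, \emph{Central limit theorem for the modulus of
continuity of averages of observables on transversal families of piecewise expanding
unimodal maps}, J. Inst. Math. Jussieu 17 (2018), 673--733.

\bibitem[Fl]{Fl} \emph{Extensions of a flexibility result for smooth expanding maps of the
circle}, preprint, arXiv:2612.36562.

\bibitem[GL]{GL} S. Galatolo, R. Lucena, \emph{Spectral gap and quantitative statistical
stability for systems with contracting fibers and Lorenz-like maps}, Discrete Contin. Dyn.
Syst. 40 (2020), 1309--1360.

\bibitem[GMPV]{GMPV} M. Gianfelice, F. Maimone, V. Pelino, S. Vaienti, \emph{On the
recurrence and robust properties of Lorenz'63 model}, Comm. Math. Phys. 313 (2012),
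745--779; arXiv:1103.1850.

\bibitem[Go]{Go} M. I. Gordin, \emph{The central limit theorem for stationary processes},
Soviet Math. Dokl. 10 (1969), 1174--1176.

\bibitem[GV]{GV} M. Gianfelice, S. Vaienti, \emph{Stochastic stability of the classical
Lorenz flow under impulsive type forcing}, J. Stat. Phys. 181 (2020), 163--211.

\bibitem[K82]{K82} G. Keller, \emph{Stochastic stability in some chaotic dynamical
systems}, Monatsh. Math. 94 (1982), 313--333.

\bibitem[K85]{K85} G. Keller, \emph{Generalized bounded variation and applications to
piecewise monotonic transformations}, Z. Wahrsch. Verw. Gebiete 69 (1985), 461--478.

\bibitem[KL]{KL} G. Keller, C. Liverani, \emph{Stability of the spectrum for transfer
operators}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 28 (1999), 141--152.

\bibitem[L]{L} E. N. Lorenz, \emph{Deterministic nonperiodic flow}, J. Atmos. Sci. 20
(1963), 130--141.

\bibitem[Le]{Le} F. Ledrappier, \emph{Some properties of absolutely continuous invariant
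measures on an interval}, Ergodic Theory Dynam. Systems 1 (1981), 77--93.

\bibitem[O]{O} D. Oltiboev, \emph{Linear response for systems with a cusp}, Chaos Solitons
Fractals 200 (2025), 116944.

\bibitem[ORR]{ORR} D. Oltiboev, K. Rakhimov, M. Ruziboev, \emph{Linear response for random
systems with a cusp}, arXiv:2608.26969.

\bibitem[PM]{PM} V. Pelino, F. Maimone, \emph{Energetics, skeletal dynamics, and long-term
predictions in Kolmogorov-Lorenz systems}, Phys. Rev. E 76 (2007), 046214.

\end{thebibliography}

\end{document}
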